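# A short proof of the Morvai–Weiss prediction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morvai and Weiss constructed stopping times $\lambda_n$ along which one can consistently predict any stationary ergodic process with a countable alphabet and almost surely continuous conditional expectation. The times grow polynomially when the entropy rate is finite, and linearly when the process is finitarily Markovian. We give a short proof of their theorem, for the same estimator and the full range of its parameters. Beyond elementary probability, it uses only Birkhoff's ergodic theorem. It also improves the growth bound: one choice of parameters gives $\lambda_n=n^{1+o(1)}$ for every process of finite entropy rate.

## 1. Previous results and what is new

Bailey [7] and Ryabko [8] showed that $P(X_{n+1}=1\mid X_0,\dots,X_n)$ cannot be estimated, with error tending to zero almost surely, for all stationary ergodic binary processes. Morvai and Weiss [1] obtained the positive result described in the abstract by predicting only at stopping times. Their polynomial bound on these times has exponent greater than 2.

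The simplest previous proof I know is the original one. The survey [3] restates the theorem without proof. The paper [2] uses the same growth argument as [1]. The papers [4, 5] analyse variants of the memory test by means of a conditional independence lemma and Hoeffding's inequality. The note [6] treats functions with a finite second moment, an extension not considered here.

We keep the scheme of [1] and its overall plan, but replace three parts of the argument.

1. **Recurrence and growth.** The proof in [1] uses an array of backward recurrence times, a count of typical words, a frequency argument with two further sequences of random times, and the Shannon–McMillan–Breiman theorem for countable alphabets. None of these is needed. We study a single return and telescope one series of finite mean. Words can be weighted by a product measure, so Birkhoff's theorem suffices.
2. **Fluctuations.** The proof in [1] extracts independent letters at successive occurrences of a word, applies Hoeffding's inequality, and sums over the possible sample sizes. It also cites a strong law for orthogonal variables. One inequality, proved below in three lines, replaces all of this.
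3. **Consistency.** The proof in [1] treats conditioning on the infinite past and then conditioning on the observations. We need only the second, with one estimate covering both finite and infinite memory.

The new contributions are this proof and the improved growth bound. The tools are classical. Lemma 1 rests on the arguments of Kac [9] and Kakutani [10], and Kac's lemma has been used to bound recurrence times in, for example, [11, 12]. Lemma 2 is Ville's betting argument [13], with a logarithmic inequality familiar from [14]. Martingale bounds for empirical transition probabilities appear in [15]. Both lemmas are proved in full here.

## 2. The scheme and the theorem

Let $(X_t)_{t\in\mathbb Z}$ be stationary and ergodic, with values in a finite or countable set $\mathcal X$. We take it to be the coordinate process on $\mathcal X^{\mathbb Z}$, with left shift $T$. Write $X_s^t=(X_s,\dots,X_t)$.

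A word $w$ of length $|w|\ge0$ *ends at* $t$ if $X_{t-|w|+1}^t=w$. Let $[w]$ be the event that $w$ ends at $0$. Put $p(w)=P([w])$ and, for a letter $x$, put $p(x\mid w)=p(wx)/p(w)$.

There are countably many words. So, by the ergodic theorem, we may discard a null set and assume that every word $w$ has limiting frequency $p(w)$ in $X_0^n$, and that only words of positive probability occur.

A word $w$ with $p(w)>0$ is a *memory word* if $p(x\mid zw)=p(x\mid w)$ for all words $z$ and letters $x$ with $p(zwx)>0$. Both sides sum to 1 over $x$, so the equality then holds for all $x$ whenever $p(zw)>0$. Such a $zw$ is again a memory word. The process is *finitarily Markovian* if almost surely some suffix of $X_{-\infty}^0$ is a memory word.

Fix a bounded function $f:\mathcal X\to\mathbb R$ and numbers $\beta,\gamma>0$ with $2\beta+\gamma<1$. Fix also integers $1=l_1\le l_2\le\cdots$ with $l_j\le j$ and $l_j\to\infty$. The following is the scheme of [1].

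**Recurrence times.** Put $\zeta_0=0$. Take the word of length $l_j$ that ends at $\zeta_{j-1}$, and let $\zeta_j$ be the next time at which it ends. These times are almost surely finite by Lemma 1 below. They involve only nonnegative coordinates, since $l_j\le j\le\zeta_{j-1}+1$.

Each of these words is a suffix of the next. They therefore define a sequence $\tilde X=(\dots,\tilde X_{-1},\tilde X_0)$ whose suffixes $W_k=\tilde X_{-k+1}^0$ satisfy

$$W_{l_j}\text{ ends at }\zeta_{j-1}\text{ and at }\zeta_j. \tag{1}$$

Let $K$ be the least $k\ge0$ for which $W_k$ is a memory word, with $K=\infty$ if there is none.

**The memory test.** For $n\ge1$ put $m=\lceil n/2\rceil$ and

$$I_n(u)=\{t:\ m+|u|\le t\le n,\ \ u\text{ ends at }t-1\}.$$

Let $\hat p_n(x\mid u)$ be the fraction of $t\in I_n(u)$ with $X_t=x$. Let $\mathcal L_n$ be the set of words that occur in $X_0^{m-1}$ and also occur more than $n^{1-\gamma}$ times in $X_m^n$. A word $w$ *passes at time $n$* if

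$$|\hat p_n(x\mid w)-\hat p_n(x\mid zw)|\le n^{-\beta}\quad\text{whenever }zwx\in\mathcal L_n. \tag{2}$$

Put $J(k)=\min\{j\ge1:l_{j+1}>k\}$. Let $\chi_n$ be the least $k\ge0$ such that $\zeta_{J(k)}\ge m$ or $W_k$ passes at time $n$. In the notation of [1], this condition is $\hat\Delta_k^n\le n^{-\beta}$. Since $W_k$ is known at time $\zeta_{J(k)}$, the number $\chi_n$ is a function of $X_0^n$.

**The predictor.** Put $\lambda_0=0$. If $\zeta_{j-1}\le\lambda_{n-1}<\zeta_j$, let $\lambda_n$ be the first $t>\lambda_{n-1}$ such that the words of length $\chi_t$ ending at $t$ and at $\zeta_{j-1}$ coincide. The estimate is

$$f_n=\frac1n\sum_{j=0}^{n-1}f(X_{\lambda_j+1}).$$

For $1\le t\le\zeta_j$ we have $\chi_t\le l_j$, because $J(l_j)\ge j$. By (1), the definition therefore says that

$$\lambda_1<\lambda_2<\cdots\ \text{ are exactly the times }t\ge1\text{ at which }X_0^t\text{ ends with }W_{\chi_t}. \tag{3}$$

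These are stopping times. They include $\zeta_1,\zeta_2,\dots$, so $\lambda_n\le\zeta_n$.

Let $F(x_{-\infty}^0)=E(f(X_1)\mid X_{-\infty}^0=x_{-\infty}^0)$. It is *almost surely continuous* if its restriction to some set $C$ of probability one is continuous in the product topology. Let

$$H_k=-\sum_{|w|=k}p(w)\log_2p(w).$$

As in [1], the entropy rate is $H=\lim_k H_k/k$. Since $H_1\le H_k\le kH_1$ for $k\ge1$, the rate $H$ is finite exactly when $H_1$ is.

**Theorem.** *The following statements hold almost surely.*

**(a)** *If $F$ is almost surely continuous, then*
$$f_n\to F(\tilde X)\qquad\text{and}\qquad f_n-E\big(f(X_{\lambda_n+1})\mid X_0^{\lambda_n}\big)\to0.$$

**(b)** *If $H<\infty$ and $\varepsilon>0$, then for all large $n$,*
$$\lambda_n\le n^{1+\varepsilon}\,2^{(H_1+\varepsilon)l_n}.$$
*Thus $\lambda_n$ grows at most polynomially if $l_n=O(\log n)$, and $\lambda_n=n^{1+o(1)}$ if $l_n=o(\log n)$.*

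**(c)** *If the process is finitarily Markovian, then $\lambda_n/n\to1/p(W_K)<\infty$.*

**(d)** *If the process is i.i.d., then $\lambda_n=\lambda_{n-1}+1$ for all large $n$.*

This is the theorem of [1], with (b) strengthened. For example, $l_n=1+\lfloor\sqrt{\log_2n}\rfloor$ gives nearly linear growth for every process of finite entropy rate.

## 3. Three lemmas

**Lemma 1.** *The $\zeta_j$ are almost surely finite, $\tilde X$ has the law of $X_{-\infty}^0$, and for every word $w$ of length $l_j$,*

$$E\big[(\zeta_j-\zeta_{j-1})\,\mathbf 1\{W_{l_j}=w\}\big]\le1.$$

*Proof.* Let $r_l$ be the first time $t\ge1$ at which the word $X_{-l+1}^0$ ends, and let $S_l=T^{r_l}$.

For $|w|=l$, the sets $T^t([w]\cap\{r_l\ge t\})$, $t\ge1$, are disjoint: on the $t$-th set, the last negative time at which $w$ ends is $-t$. Adding their probabilities gives $E[r_l\mathbf 1_{[w]}]\le1$. In particular, $r_l<\infty$ almost surely.

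The sets $T^t\{r_l=t\}$ are disjoint for the same reason, with $X_{-l+1}^0$ in place of $w$. Hence, for every event $B$,

$$P(S_l^{-1}B)=\sum_{t\ge1}P\big(T^t\{r_l=t\}\cap B\big)\le P(B).$$

Applying this also to the complement of $B$ gives equality. So $S_l$ preserves $P$, and therefore so does $T^{\zeta_{j-1}}=S_{l_{j-1}}\circ\cdots\circ S_{l_1}$. It follows that

$$(\zeta_j-\zeta_{j-1},\,W_{l_j})=(r_{l_j},\,X_{-l_j+1}^0)\circ T^{\zeta_{j-1}}$$

has the law of $(r_{l_j},X_{-l_j+1}^0)$. Since $l_j\to\infty$, all three claims follow. ∎

**Lemma 2.** *Let $(D_t)$ be a finite martingale difference sequence with $|D_t|\le1$. Let $0<\theta\le\frac12$ and $a>0$. With probability at least $1-2e^{-a}$,*

$$\Big|\sum_t D_t\Big|\le\theta\sum_t D_t^2+\frac a\theta.$$

*Proof.* The products $\prod_t(1+\theta D_t)$ and $\prod_t(1-\theta D_t)$ are positive and have mean 1. By Markov's inequality, both are at most $e^a$ with probability at least $1-2e^{-a}$. Take logarithms and use $\ln(1+y)\ge y-y^2$ for $|y|\le\frac12$. ∎

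**Lemma 3.** *Almost surely $\chi_n\to K$, whether $K$ is finite or infinite.*

*Proof.* For each $k$, eventually $\zeta_{J(k)}<m$. It therefore suffices to show that, almost surely, every memory word passes for all large $n$, and every other word of positive probability fails for all large $n$.

Suppose $p(w)>0$ and $w$ is not a memory word. Choose $z,x$ with $p(zwx)>0$ and $p(x\mid zw)\ne p(x\mid w)$. Word frequencies converge to $p$ in $X_0^n$, and hence in each of its two halves. So $zwx\in\mathcal L_n$ eventually, and the left side of (2) has a positive limit. Thus $w$ fails for all large $n$.

For memory words, fix $n\ge2$ and condition on $X_0^{m-1}$. At most $n^2$ words $ux$ occur in this segment. For each of them in which $u$ is a memory word, put

$$D_t=\mathbf 1\{t\in I_n(u)\}\,\big(\mathbf 1\{X_t=x\}-p(x\mid u)\big),\qquad m\le t\le n.$$

The event $t\in I_n(u)$ is determined by $X_0^{t-1}$, and on it $X_0^{t-1}$ ends with the memory word $u$. Hence $E(D_t\mid X_0^{t-1})=0$. Moreover $\sum D_t^2\le|I_n(u)|$, and $|I_n(u)|>n^{1-\gamma}$ if $ux\in\mathcal L_n$.

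Apply Lemma 2 to each of these sequences, with $\theta=n^{-\beta}/4$ and $a=4\ln n$, and divide by $|I_n(u)|$. Outside an event of probability at most $2n^{-2}$, every $ux\in\mathcal L_n$ with $u$ a memory word satisfies

$$|\hat p_n(x\mid u)-p(x\mid u)|\le\tfrac14n^{-\beta}+16\,n^{\beta+\gamma-1}\ln n. \tag{4}$$

By Borel–Cantelli, almost surely this holds for all large $n$. Since $2\beta+\gamma<1$, the right side is eventually at most $\frac12n^{-\beta}$.

If $w$ is a memory word and $zwx\in\mathcal L_n$, then also $wx\in\mathcal L_n$. So (4) applies to both $u=w$ and $u=zw$, with the same value of $p(x\mid u)$. The triangle inequality gives (2). ∎

## 4. Proof of the theorem

**(a)** Rescale so that $0\le f\le1$. For $p(u)>0$ let

$$g(u)=\sum_xf(x)\,p(x\mid u)=E\big(F(X_{-\infty}^0)\,\big|\,[u]\big).$$

Because $\lambda_n$ is a stopping time, each event $\{X_0^{\lambda_n}=u\}$ is, up to a null set, either empty or equal to $\{X_0^{|u|-1}=u\}$. Hence

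$$g_n:=E\big(f(X_{\lambda_n+1})\mid X_0^{\lambda_n}\big)=g(X_0^{\lambda_n}).$$

By Lemmas 1 and 3, almost surely $\tilde X\in C$ and $\chi_n\to K$. Fix such a realization and $\varepsilon>0$. By continuity there is a $k$ such that $|F-F(\tilde X)|\le\varepsilon$ at all points of $C$ ending with $W_k$. Averaging gives

$$|g(u)-F(\tilde X)|\le\varepsilon$$

for every word $u$ of positive probability ending with $W_k$. It is enough for $u$ to end with $W_{\min(k,K)}$, because if $K<k$ then $g(u)=g(W_K)=g(W_k)$. By (3), the word $X_0^{\lambda_n}$ ends with $W_{\min(k,K)}$ for all large $n$. Thus $g_n\to F(\tilde X)$.

The variables $f(X_{\lambda_j+1})-g_j$ are martingale differences, bounded by 1, for the filtration $\sigma(X_0^{\lambda_{j+1}})$. Apply Lemma 2 with $\theta=n^{-1/2}$ and $a=2\ln n$, for $n\ge4$. By Borel–Cantelli, almost surely

$$\Big|f_n-\frac1n\sum_{j=0}^{n-1}g_j\Big|\le\frac{1+2\ln n}{\sqrt n}$$

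for all large $n$. So $f_n\to F(\tilde X)$ as well, and $f_n-g_n\to0$.

**(b)** Put $q(x_1\cdots x_k)=p(x_1)\cdots p(x_k)$. This sums to 1 over the words of each length, so Lemma 1 gives $E[q(W_{l_j})(\zeta_j-\zeta_{j-1})]\le1$. Therefore

$$Z=\sum_{j\ge1}j^{-1-\varepsilon}\,q(W_{l_j})\,(\zeta_j-\zeta_{j-1})$$

has finite mean and is almost surely finite. The weights $j^{-1-\varepsilon}q(W_{l_j})$ are nonincreasing. Bounding the first $n$ of them below by the $n$-th and telescoping, we get

$$\lambda_n\le\zeta_n\le\frac{Z\,n^{1+\varepsilon}}{q(W_{l_n})}. \tag{5}$$

By Lemma 1 and the ergodic theorem for $T^{-1}$, almost surely

$$-\frac1k\log_2q(W_k)=-\frac1k\sum_{i=0}^{k-1}\log_2p(\tilde X_{-i})\longrightarrow H_1.$$

Since $l_n\to\infty$, the bound in (b) follows. The two consequences follow from this bound and $\lambda_n\ge n$.

**(c)** By Lemma 1, $K<\infty$ almost surely. By Lemma 3 and (3), the $\lambda_n$ are, with finitely many exceptions, exactly the positive times at which $W_K$ ends. These times have density $p(W_K)>0$, so $n/\lambda_n\to p(W_K)$.

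**(d)** For an i.i.d. process the empty word is a memory word, so $K=0$. Then $\chi_t=0$ eventually, and by (3) every large $t$ is one of the $\lambda_n$. ∎

## 5. A complement: the entropy rate in the exponent

The theorem is now proved. Inside their proof, Morvai and Weiss also give a finer growth estimate in terms of $H$. The same argument recovers it, still without the Shannon–McMillan–Breiman theorem.

**Proposition.** *Part (b) holds with $H$ in place of $H_1$.*

*Proof.* Take for $q$ a Markov approximation of $p$, as in [16]. Fix $b\ge0$ and put $q(w)=p(w)$ for $|w|\le b$. For $|w|\ge b$ put

$$q(xw)=q(w)\,\frac{p(xv)}{p(v)},$$

where $v$ consists of the first $b$ letters of $w$, and $0/0=0$.

Then $\sum_xq(xw)\le q(w)$. So $q$ sums to at most 1 over the words of each length, and $q(W_k)$ is positive and nonincreasing. This is all that the proof of (5) used.

The ergodic theorem now gives $-\frac1k\log_2q(W_k)\to H_{b+1}-H_b$. These increments have Cesàro limit $H$, so we can choose $b$ with $H_{b+1}-H_b<H+\varepsilon$. ∎

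The finer estimate in [1] assumes that $0<\epsilon_2<\epsilon_1$ and $\sum_k(k+1)2^{-l_k(\epsilon_1-\epsilon_2)}<\infty$. Since $l_k$ is nondecreasing, this implies $n^2=O(2^{l_n(\epsilon_1-\epsilon_2)})$. The proposition with $\varepsilon<\min(1,\epsilon_2)$ then gives their conclusion: almost surely, $\lambda_n<2^{l_n(H+\epsilon_1)}$ for all large $n$.

## References

1. G. Morvai and B. Weiss, Prediction for discrete time series, *Probab. Theory Related Fields* 132 (2005), 1–12. arXiv:0711.0471.
2. G. Morvai and B. Weiss, Intermittent estimation of stationary time series, *Test* 13 (2004), 525–542. arXiv:0711.0350.
3. G. Morvai and B. Weiss, On sequential estimation and prediction for discrete time series, *Stoch. Dyn.* 7 (2007), 417–437. arXiv:0803.4332.
4. G. Morvai and B. Weiss, On estimating the memory for finitarily Markovian processes, *Ann. Inst. H. Poincaré Probab. Statist.* 43 (2007), 15–30. arXiv:0712.0105.
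5. G. Morvai and B. Weiss, Estimating the lengths of memory words, *IEEE Trans. Inform. Theory* 54 (2008), 3804–3807. arXiv:0808.2964.
6. G. Morvai and B. Weiss, A note on prediction for discrete time series, *Kybernetika* 48 (2012), 809–823.
7. D. H. Bailey, *Sequential Schemes for Classifying and Predicting Ergodic Processes*, Ph.D. thesis, Stanford University, 1976.
8. B. Ya. Ryabko, Prediction of random sequences and universal coding, *Problems Inform. Transmission* 24 (1988), 87–96.
9. M. Kac, On the notion of recurrence in discrete stochastic processes, *Bull. Amer. Math. Soc.* 53 (1947), 1002–1010.
10. S. Kakutani, Induced measure preserving transformations, *Proc. Imp. Acad. Tokyo* 19 (1943), 635–641.
11. G. Morvai, S. Yakowitz and P. Algoet, Weakly convergent nonparametric forecasting of stationary time series, *IEEE Trans. Inform. Theory* 43 (1997), 483–498. arXiv:0805.3082.
12. I. Kontoyiannis, Asymptotic recurrence and waiting times for stationary processes, *J. Theoret. Probab.* 11 (1998), 795–811.
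13. J. Ville, *Étude critique de la notion de collectif*, Gauthier-Villars, Paris, 1939.
14. N. Cesa-Bianchi, Y. Mansour and G. Stoltz, Improved second-order bounds for prediction with expert advice, *Machine Learning* 66 (2007), 321–352.
15. A. Garivier and F. Leonardi, Context tree selection: a unifying view, *Stochastic Process. Appl.* 121 (2011), 2488–2506. arXiv:1011.2424.
16. P. Algoet and T. Cover, A sandwich proof of the Shannon–McMillan–Breiman theorem, *Ann. Probab.* 16 (1988), 899–909.
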